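# A quantum Bohr–van Leeuwen inequality and the zero-frequency term in the Lifshitz formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equilibrium statistical mechanics is shown to distinguish between the plasma and Drude permittivities in the Lifshitz formula at finite separations. We consider degenerate independent electrons in a body of arbitrary shape, moving in an arbitrary potential. We prove that their static magnetic response is bounded, at all wavelengths, by an explicit multiple of $(\hbar\omega_{\rm pl}v_F/\pi c\,k_BT)^2$, and that this order is optimal. The proof rests on an exact commutator identity and the Thomas–Reiche–Kuhn sum rule. It uses no relaxation time, no model of surface scattering and no semiclassical expansion. With the free-electron parameters of gold at 300 K, the static TE reflection coefficient lies between $-0.24$ and $0.45$ for every such potential and every wave number, whereas in the plasma model it tends to $-1$. The corresponding Casimir pressure is bounded at every separation.

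## I. Introduction

The plasma and Drude models give different thermal Casimir forces mainly because of one term in the Lifshitz formula [1], the transverse electric (TE) term at zero Matsubara frequency. For plates separated by a gap $d$, its contribution to the pressure is

$$
P_0=-\frac{k_BT}{2\pi}\int_0^\infty k^2dk\,\frac{r_1r_2}{e^{2kd}-r_1r_2},\tag{1.1}
$$

where $r_{1,2}(k)$ are the static TE reflection coefficients. The Drude model gives $r=0$. The plasma model gives

$$
r_{\rm pl}=\frac{k-\sqrt{k^2+\delta^{-2}}}{k+\sqrt{k^2+\delta^{-2}}},\qquad \delta=c/\omega_{\rm pl}.\tag{1.2}
$$

Most precision measurements are reported to favour (1.2), and the reason is still debated [2,3].

Nesterenko [4] examined both models by means of the fluctuation-dissipation theorem (FDT). He concluded that theory gives no substantial reason to prefer either one.

The known arguments against (1.2) are of three kinds. Bimonte [5] showed that (1.2) contradicts the Bohr–van Leeuwen theorem. That theorem is classical, and it does not limit the quantum corrections in a degenerate gas. Buenzli and Martin [6] obtained the Drude value of the force for interacting quantum charges. Their result is asymptotic, for $d$ much larger than both $\hbar c/k_BT$ and the plate thickness. Finally, a zero or very small static response has been found in particular models: the Boltzmann gas [7], the Lindhard gas [8] and, numerically, a metal with a nonlocal surface response [9].

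These results leave open whether a different surface, band structure or kind of disorder could reproduce (1.2) at the separations used in experiments. The question is a real one, because confinement can raise the orbital susceptibility far above the Landau value [10]. Moreover, nonlocal permittivities that imitate (1.2) have been proposed [2].

We answer this question by an inequality that holds for all one-electron potentials at once. The bound is set by the number

$$
\chi_0=\frac{7\zeta(3)}{12}\left(\frac{\omega_{\rm pl}\ell}{c}\right)^2,\qquad \ell=\frac{\hbar v_F}{\pi k_BT}.\tag{1.3}
$$

The role of the thermal length $\ell$ in orbital magnetism is known from semiclassical theory [10]. Green function formulas for the susceptibility go back to Fukuyama [11]. The idea of adapting the gauge to each point comes from gauge-invariant perturbation theory [12], which has given rigorous results for uniform fields [13]. To our knowledge, the identity (3.5), the inequalities (4.9) and (4.12), and the resulting bounds on the Casimir force are new.

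The paper is arranged as follows. Section II identifies the response function that enters (1.1). Section III expresses it through commutators. Section IV proves the inequality, and Sec. V applies it to the Lifshitz formula. Section VI states the conclusions and their limits. Appendix A shows that the order (1.3) is optimal.

## II. The zero Matsubara term as an isothermal response

We first recall why the FDT cannot settle the matter. The test applied in Ref. [4] is the positivity of the spectral density $2\hbar\,{\rm Im}\,G^r/(e^{-\beta\hbar\omega}-1)$, where $\beta=1/k_BT$. For $G^r=(\omega^2\varepsilon-c^2k^2)^{-1}$ we have ${\rm Im}\,G^r=-\omega^2|G^r|^2\,{\rm Im}\,\varepsilon$. Hence the Drude model passes this test exactly. Absorbing media also have exact Hamiltonian realizations [14].

Now take a Hamiltonian system with levels $\mathcal E_a$ and Gibbs weights $w_a$. Let $X$ be an observable with zero mean, and put $\Delta=\mathcal E_b-\mathcal E_a$. For $\Delta\ne0$, the partial fraction expansion of $\coth$ gives

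$$
\frac{w_a+w_b}{2}=k_BT\sum_{l=-\infty}^{\infty}\frac{(w_a-w_b)\Delta}{\Delta^2+\hbar^2\xi_l^2},\qquad \xi_l=\frac{2\pi l\,k_BT}{\hbar}.
$$

Multiplying by $|X_{ab}|^2$ and summing, we get

$$
\langle X^2\rangle=k_BT\Big[\alpha_T+2\sum_{l\ge1}\alpha(i\xi_l)\Big],\qquad
\alpha_T=\sum_{a,b}|X_{ab}|^2\,\frac{w_a-w_b}{\Delta}.\tag{2.1}
$$

Here $\alpha$ is the retarded susceptibility, and the last fraction means $\beta w_a$ when $\Delta=0$. The quantity $\alpha_T$ is the isothermal susceptibility, that is, minus the second derivative of the free energy with respect to a static force. It includes the terms with $\Delta=0$, which the retarded function misses [15].

Lifshitz theory treats the medium as linear. By (2.1), its static magnetic fluctuations are therefore governed by the functional

$$
\frac1{8\pi}\int \mathbf B^2\,d^3x+\Omega_2[\mathbf A],\qquad \mathbf B=\operatorname{curl}\mathbf A,\tag{2.2}
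$$

where $\Omega_2$ is the quadratic term of the grand potential of the matter. Time reversal forbids a bilinear coupling to the static electric field. Thus $r(k)$ is fixed by $\Omega_2$, which we now study.

## III. The static response of electrons in an arbitrary potential

Let independent electrons occupy a bounded open set $\Lambda\subset\mathbb R^3$ with Dirichlet boundary conditions. They move in a bounded potential $V\ge0$, so the chemical potential $\mu$ is counted from the bottom of the potential. Nothing else is assumed about $\Lambda$ or $V$. We define

$$
v_F=\sqrt{\frac{2\mu}{m}},\qquad n_0=\frac{(2m\mu)^{3/2}}{3\pi^2\hbar^3},\qquad
\omega_{\rm pl}^2=\frac{4\pi e^2n_0}{m},\qquad t=\frac{\pi k_BT}{\mu},\tag{3.1}
$$

and assume $0<t\le1$.

The grand potential is even in $\mathbf A$ by time reversal. Since the Pauli matrices are traceless, its quadratic term splits as $\Omega_2=\Omega_2^{\rm orb}+\Omega_2^{\rm spin}$.

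In the derivation we set $\hbar=2m=k_B=1$ and absorb $e/c$ into $\mathbf A$. For the orbital part we count one spin state in both traces and densities. Thus $n_0=\mu^{3/2}/6\pi^2$ and $\ell^2=4\mu/(\pi T)^2$.

It costs nothing to allow a smooth background potential $\mathbf A_0$ in the orbital part. Put $\mathbf P=-i\nabla-\mathbf A_0$ and

$$
H_s=(\mathbf P-s\mathbf A)^2+V,\qquad F(E)=-T\ln\big(1+e^{-\beta(E-\mu)}\big),
$$

where $\mathbf A$ is smooth and $\operatorname{div}\mathbf A=0$. Then $\Omega_2^{\rm orb}$ is the coefficient of $s^2$ in ${\rm Tr}\,F(H_s)$.

Write $H=H_0$ and $G=(H-z)^{-1}$. Because $\mathbf A\cdot\mathbf P=\mathbf P\cdot\mathbf A$, the resolvent expansion reads

$$
(H_s-z)^{-1}=G+sG_1[\mathbf A]+s^2Q(\mathbf A,\mathbf A)+\dots,
$$

$$
G_1[\mathbf A]=2G\,\mathbf A\!\cdot\!\mathbf P\,G,\qquad
Q(\mathbf a,\mathbf b)=G\,a_iM_{ij}b_j\,G,\qquad
M_{ij}=4P_iGP_j-\delta_{ij}.\tag{3.2}
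$$

Repeated vector indices are summed. The operator $M$ is bounded on vector functions. The operator $G$ is Hilbert–Schmidt because $\Lambda$ is bounded. So $Q$ has a trace, and

$$
\Omega_2^{\rm orb}=-\frac1{2\pi i}\oint F(z)R(z)\,dz,\qquad R(z)={\rm Tr}\,Q(\mathbf A,\mathbf A).\tag{3.3}
$$

The contour encircles $[0,\infty)$ counterclockwise within $|{\rm Im}\,z|<\pi T$. To justify taking the trace under the integral, integrate by parts once in $z$. This replaces the resolvent by its square, which is trace class.

Formula (3.3) contains $\mathbf A$ itself. We use gauge invariance to leave only its differences. Let $\mathbf e_i$ be a coordinate unit vector. Adding $s'\mathbf e_i$ to the vector potential conjugates the resolvent by $e^{is'x_i}$. Comparing the coefficients of $ss'$, we find for any divergence-free $\mathbf a$

$$
Q(\mathbf a,\mathbf e_i)+Q(\mathbf e_i,\mathbf a)=i\,[x_i,G_1[\mathbf a]].
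$$

It follows that for every bounded function $\varphi(\mathbf x)$

$$
{\rm Tr}\,\varphi\,\{Q(\mathbf a,\mathbf e_i)+Q(\mathbf e_i,\mathbf a)\}=0.\tag{3.4}
$$

Indeed, $\partial_zG_1$ is trace class and $\varphi$ commutes with $x_i$. So the $z$-derivative of the left side vanishes by cyclicity. The left side also tends to zero as $z\to-\infty$, since $M$ stays bounded and $\|G\|_{\rm HS}\to0$.

Now expand the commutators in the following trace:

$$
\begin{aligned}
{\rm Tr}\,[G,A_i]M_{ij}[A_j,G]={}&{\rm Tr}\,Q(\mathbf A,\mathbf A)
-{\rm Tr}\,A_i\{Q(\mathbf A,\mathbf e_i)+Q(\mathbf e_i,\mathbf A)\}\\
&+\tfrac12{\rm Tr}\,A_iA_j\{Q(\mathbf e_i,\mathbf e_j)+Q(\mathbf e_j,\mathbf e_i)\}.
\end{aligned}
$$

The last two terms vanish by (3.4). We obtain the exact identity

$$
R(z)={\rm Tr}\,[G,A_i]\,(4P_iGP_j-\delta_{ij})\,[A_j,G].\tag{3.5}
$$

As a check, for free electrons in a slowly varying field (3.5) gives $R=-\frac13B^2\,{\rm Tr}\,G^3$, which is Landau's result.

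## IV. The quantum Bohr–van Leeuwen inequality

We estimate the factors in (3.5) and then carry out the integral (3.3).

**The middle factor.** Since $V\ge0$, the operator $U=\mathbf PH^{-1/2}$ is a contraction. We have

$$
M=U(4HG-1)U^\dagger-(1-UU^\dagger).
$$

The Schwarz inequality then gives $\|M\|\le\max(1,\|4HG-1\|)\le\sup_{E\ge0}|3+4z/(E-z)|$.

For ${\rm Re}\,z\le0$ this supremum is 3. For $z=x+iy$ with $x,y>0$, the point $1/(E-z)$ lies on the circle with centre $i/2y$ and radius $1/2y$. Therefore

$$
\|M\|\le\sqrt{1+\frac{4x^2}{y^2}}+2\sqrt{1+\frac{x^2}{y^2}}
\le\frac{4x}{y}+\min\Big(3,\frac{5y}{4x}\Big).\tag{4.1}
$$

**The commutators.** Let $H\psi_j=E_j\psi_j$, and let $n(\mathbf x;E)=\sum_{E_j\le E}|\psi_j(\mathbf x)|^2$. For a smooth real function $a$, the Thomas–Reiche–Kuhn rule is

$$
\sum_l(E_l-E_j)|a_{lj}|^2=\int|\nabla a|^2|\psi_j|^2\,d^3x.
$$

Sum it over $E_j\le E$. The terms with $E_l\le E$ cancel in pairs, leaving

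$$
\sum_{E_j\le E<E_l}(E_l-E_j)|a_{lj}|^2=\int n(\mathbf x;E)\,|\nabla a|^2\,d^3x.\tag{4.2}
$$

For $E_j<E_l$, the Schwarz inequality gives

$$
\left|\frac1{E_j-z}-\frac1{E_l-z}\right|^2\le(E_l-E_j)\int_{E_j}^{E_l}\frac{dE}{|E-z|^4}.
$$

Multiply this by $2|a_{lj}|^2$ and sum. The left side becomes $\|[a,G]\|_{\rm HS}^2$, and (4.2) evaluates the right side. Applying this to each component of $\mathbf A$ in (3.5), we get

$$
|R(z)|\le2\|M\|\int_0^\infty\frac{dE}{|E-z|^4}\int_\Lambda n(\mathbf x;E)\,|\nabla\mathbf A|^2\,d^3x,\tag{4.3}
$$

where $|\nabla\mathbf A|^2=\sum_{i,j}(\partial_iA_j)^2$.

**The density.** For $V\ge0$, the diamagnetic inequality [16] states that $e^{-\tau H}(\mathbf x,\mathbf x)\le(4\pi\tau)^{-3/2}$. Hence $n(\mathbf x;E)\le e^{\tau E}(4\pi\tau)^{-3/2}$. The choice $\tau=3/(2E)$ gives

$$
n(\mathbf x;E)\le\kappa_0n_0(E/\mu)^{3/2},\qquad \kappa_0=\sqrt{\pi/6}\,\exp(3/2)\approx3.243.\tag{4.4}
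$$

Define $\eta>0$ by $\eta^2=(|z|-{\rm Re}\,z)/2$. Then $|p^2-z|^2=(p^2-|z|)^2+4\eta^2p^2$. The substitutions $E=p^2$ and $u=p-|z|/p$ yield

$$
\int_0^\infty\frac{E^{3/2}\,dE}{|E-z|^4}=\int_{-\infty}^\infty\frac{du}{(u^2+4\eta^2)^2}=\frac{\pi}{16\eta^3}.\tag{4.5}
$$

Consequently,

$$
|R(z)|\le\frac{\pi\|M\|}{8\sqrt\mu\,\eta^3}\,D,\qquad D=\frac{\kappa_0n_0}{\mu}\int_\Lambda|\nabla\mathbf A|^2\,d^3x.\tag{4.6}
$$

In particular, $R=O(|z|^{-3/2})$ outside any sector around the positive real axis.

**The contour integral.** Put $F_\pm(z)=-T\ln(1+e^{\mp\beta(z-\mu)})$. Then $F=F_+$ for ${\rm Re}\,z>\mu$, and $F=z-\mu+F_-$ for ${\rm Re}\,z<\mu$. On the line $z=\mu+iy$ with $y>0$,

$$
F_+-F_-=i\,[\,y-2\pi T\nu(y)\,],
$$

where $\nu(y)$ is the number of points $y_j=(2j+1)\pi T$, $j\ge0$, below $y$.

The functions $F_\pm$ decay exponentially with $|{\rm Re}\,z-\mu|$ in their own half-planes. By (4.6), their parts of the contour can be moved onto the line ${\rm Re}\,z=\mu$. We take the part containing $z-\mu$ along this line up to $|y|=Y=\sqrt3\,\mu$. We then close it by the arc $\Gamma$ on which $|z|=2\mu$ and ${\rm Re}\,z\le\mu$. Since $R(\bar z)=\overline{R(z)}$, Eq. (3.3) becomes

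$$
\Omega_2^{\rm orb}=\frac1\pi\int_{\pi T}^\infty W(y)\,{\rm Im}\,R(\mu+iy)\,dy-\frac1{2\pi i}\int_\Gamma(z-\mu)R(z)\,dz,\tag{4.7}
$$

with $W(y)=2\pi T\nu(y)-y\,\theta(y-Y)$.

Insert (4.3) and (4.1) into (4.7). Consider first the term $4\mu/y$ of (4.1). Since $|W|\le2\pi T\nu$ everywhere, its contribution is at most

$$
16T\mu Z\int_\Lambda\tilde n\,|\nabla\mathbf A|^2\,d^3x,
$$

where

$$
\tilde n(\mathbf x)=\int n(\mathbf x;E)\,\rho(E)\,dE,\qquad
\rho(E)=\frac1Z\int_{\pi T}^\infty\frac{\nu(y)\,dy}{y\,[(E-\mu)^2+y^2]^2}.\tag{4.8}
$$

We fix $Z$ by requiring $\int_{-\infty}^\infty\rho\,dE=1$. Thus $\tilde n$ is the electron density with the Fermi step smeared over a width of order $\pi T$. The normalization gives

$$
Z=\frac\pi6\sum_{j\ge0}y_j^{-3}=\frac{7\zeta(3)}{48\pi^2T^3},\qquad
16T\mu Z=C\ell^2,\qquad C=\frac{7\zeta(3)}{12}.
$$

Three contributions remain, and we bound them by (4.6).

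i) *The second term of (4.1) for $y<Y$.* Here $W\le y+\pi T$ and $\eta^2\ge y^2/(6\mu)$. The contribution is at most

$$
\frac54\Big(\frac32\Big)^{3/2}D\int_{\pi T}^Y\frac{y+\pi T}{y^2}\,dy\le\big(2.3\ln t^{-1}+3.57\big)D.
$$

ii) *The same term for $y>Y$.* Here $|W|\le\pi T$ and $\eta^2\ge y/4$. The contribution is at most $6\cdot3^{-1/4}\,tD\le4.56D$.

iii) *The arc.* Here $z=2\mu e^{i\phi}$, $\|M\|\le4$, $|z-\mu|\le3\mu$ and $\eta=\sqrt{2\mu}\sin(\phi/2)$. The contribution is at most

$$
\frac{3D}{4\sqrt2}\int_{\pi/3}^{5\pi/3}\frac{d\phi}{\sin^3(\phi/2)}\le5.08D.
$$

We add these, using $1/\mu=\ell^2t^2/4$ and $\kappa_0/(4C)<1.16$. Restoring Gaussian units and both spin states, we arrive at

$$
|\Omega_2^{\rm orb}|\le\frac{\chi_0}{8\pi}\int_\Lambda\Big(\frac{\tilde n}{n_0}+\lambda\Big)|\nabla\mathbf A|^2\,d^3x,\qquad
\lambda=t^2(16+3\ln t^{-1}).\tag{4.9}
$$

The density $\tilde n$ itself has a bound independent of $V$. On the line $z=\mu+iy$ put $q=y/(2\eta)$. Then $q^4=\mu q^2+y^2/4$, so $q^4\le\mu^2+y^2/2$ and $q^3\le\mu^{3/2}+2^{-3/4}y^{3/2}$.

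By (4.5), $\int_0^\infty E^{3/2}\rho\,dE$ is the mean of $q^3$ with weight $\nu(y)y^{-4}$. The mean of $y^{3/2}$ with this weight is $2\sum y_j^{-3/2}/\sum y_j^{-3}<3.22(\pi T)^{3/2}$. Hence, by (4.4),

$$
\kappa\equiv\sup_{\mathbf x}\frac{\tilde n(\mathbf x)}{n_0}\le\kappa_0\,(1+2t^{3/2}).\tag{4.10}
$$

**The spin part.** Take $\mathbf A_0=0$. The Fermi occupation numbers satisfy $0\le(f_j-f_l)/(E_l-E_j)\le\beta(f_j+f_l)/2$. Second-order perturbation theory therefore gives

$$
0\le-\Omega_2^{\rm spin}\le\tfrac12\beta\mu_B^2\int_\Lambda n_T\,\mathbf B^2\,d^3x,
$$

where $n_T$ is the thermal density. By (4.4) and Jensen's inequality for the weight $-f'(E)$, we have $n_T\le\kappa_0n_0(1+t^2/3)^{3/4}$. Also $4\pi\beta\mu_B^2n_0=\pi t\chi_0/(8C)$. Thus

$$
|\Omega_2^{\rm spin}|\le2.3\,t\,\frac{\chi_0}{8\pi}\int_\Lambda\mathbf B^2\,d^3x.\tag{4.11}
$$

**The gauge-invariant form.** Let $\mathcal C$ be a smooth bounded convex domain containing $\overline\Lambda$. By solving a Neumann problem, choose the gauge in which $\operatorname{div}\mathbf A=0$ in $\mathcal C$ and $\mathbf A$ is tangent to $\partial\mathcal C$. For such fields Gaffney's inequality [17] states that $\int_{\mathcal C}|\nabla\mathbf A|^2\le\int_{\mathcal C}|\operatorname{curl}\mathbf A|^2$. Shrinking $\mathcal C$ to the convex hull of $\Lambda$ proves our main result.

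**Theorem.** *For every bounded $\Lambda$ with convex hull $\mathcal C$, every bounded $V\ge0$, every $\mu\ge\pi k_BT>0$ and every smooth static field,*

$$
\boxed{\;|\Omega_2[\mathbf A]|\le\frac{\chi}{8\pi}\int_{\mathcal C}\mathbf B^2\,d^3x,\qquad \chi=\chi_0\,(\kappa+\lambda+2.3\,t),\;}\tag{4.12}
$$

*where $\chi_0$ and $\lambda$ are given by (1.3) and (4.9), and $\kappa$ obeys (4.10).*

The theorem extends in three directions.

i) *Finite fields.* Equations (4.9) and (4.10) hold in every background $\mathbf A_0$. Apply them with $\mathbf A_0=s\mathbf A$ and use Taylor's formula on $0\le s\le1$. This shows that (4.12), with $\kappa$ replaced by its bound (4.10), also holds for the full difference $\Omega^{\rm orb}[\mathbf A]-\Omega^{\rm orb}[0]$.

ii) *Disorder and classical lattice vibrations.* The bounds (4.9) and (4.11) survive averaging over potentials $V\ge0$, with $\tilde n$ replaced by its average. This includes a Gibbs average over ion positions. No configuration has a term linear in $\mathbf A$, so the quadratic term of the total free energy is the average of $\Omega_2$.

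iii) *Self-consistent screening.* Let $V$ be a spin-independent Hartree or Kohn–Sham potential that depends smoothly on the field. By time reversal, the density has no first-order change. Its second-order change drops out because the functional is stationary. Hence $\Omega_2$ is the same as for the frozen potential.

## V. Consequences for the plasma and Drude permittivities

Let a plate of any thickness lie in $x_3>0$. As Eq. (1.1) presupposes, its averaged response has a limit per unit area that is invariant under motions and reflections of the plane. No locality in $x_3$ is assumed.

For the TE field $\mathbf A=\mathbf e_2\,u(x_3)\cos kx_1$ we have $\operatorname{div}\mathbf A=0$ and $|\nabla\mathbf A|^2=\mathbf B^2$. The functional (2.2) per unit area is

$$
\frac1{16\pi}\Big[\int(u'^2+k^2u^2)\,dx_3+\Pi_k(u)\Big].
$$

The bounds (4.9) and (4.11) are uniform in the size of the plate. They therefore give

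$$
|\Pi_k(u)|\le\chi\int_0^\infty(u'^2+k^2u^2)\,dx_3,\tag{5.1}
$$

where $\kappa$ may now be computed from the averaged density profile.

Suppose $\chi<1$. Let $k\sigma$ be the minimum of $\int_0^\infty(u'^2+k^2u^2)\,dx_3+\Pi_k(u)$ subject to $u(0)=1$. Without $\Pi_k$ this minimum is $k$. So (5.1) implies $1-\chi\le\sigma\le1+\chi$.

In the vacuum $u=e^{-kx_3}+re^{kx_3}$. Stationarity of the functional requires $-u'(-0)=k\sigma\,u(0)$. Hence $r=(1-\sigma)/(1+\sigma)$, and for all $k>0$

$$
-\frac{\chi}{2+\chi}\le r(k)\le\frac{\chi}{2-\chi}\equiv\bar r.\tag{5.2}
$$

Expanding (1.1) in powers of $r_1r_2$, we obtain at every separation

$$
\frac{|P_0|}{P_*}\le\frac{{\rm Li}_3(\bar r^2)}{\zeta(3)},\qquad P_*=\frac{\zeta(3)k_BT}{8\pi d^3}.\tag{5.3}
$$

Here $P_*$ is the value for ideal mirrors.

For the plasma model, $|r_{\rm pl}|=\exp(-2\operatorname{arsinh}k\delta)\ge e^{-2k\delta}$. This gives the opposite bound

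$$
\frac{|P_0^{\rm pl}|}{P_*}\ge\Big(1+\frac{2\delta}{d}\Big)^{-3}.\tag{5.4}
$$

For gold we take $\hbar\omega_{\rm pl}=9.03$ eV, as in Ref. [4]. The corresponding free-electron density is denoted by $n_{\rm Au}$, and the Fermi energy is $E_F=5.53$ eV. At 300 K,

$$
\delta=21.9\ {\rm nm},\quad \ell=11.3\ {\rm nm},\quad t=0.0147,\quad \chi_0=0.188,\quad \lambda+2.3t=0.040.
$$

Equations (4.12), (5.2) and (5.3) then give the following bounds, rounded outward.

| Hypothesis | $\chi\le$ | Range of $r(k)$ | $\lvert P_0\rvert/P_*\le$ |
|---|---|---|---|
| $\mu=E_F$, any $V\ge0$ | 0.62 | $[-0.24,\ 0.45]$ | 0.18 |
| $\mu=E_F$, $\tilde n\le1.1\,n_{\rm Au}$ | 0.22 | $[-0.10,\ 0.13]$ | 0.013 |
| $\mu=2E_F$, $\tilde n\le1.1\,n_{\rm Au}$ | 0.44 | $[-0.19,\ 0.29]$ | 0.07 |

The factor 1.1 covers, for example, the Friedel overshoot at a flat hard wall, which is below 9%. The last row lets the potential have wells reaching 11 eV below the Fermi level.

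By (5.4), the plasma model requires $|P_0|/P_*\ge0.55$ for all $d\ge200$ nm, and $|P_0|/P_*\ge0.87$ for all $d\ge1\ \mu$m. It violates every row. The Drude value $P_0=0$ satisfies every row, and the last column bounds its error.

The same test applies to nonlocal models. Any model with $\sigma=\sqrt{1+K(k)/k^2}$ must satisfy

$$
K(k)\le\chi(2+\chi)\,k^2.\tag{5.5}
$$

Take $\chi=0.62$. The plasma model has $K=\delta^{-2}$ and fails for $1/k>28$ nm. The permittivity of Ref. [2] has $K=v^Tk/(\gamma\delta^2)$, with $v^T=7v_F$ and $\hbar\gamma=35$ meV. It fails for $1/k>5$ nm.

The suppression by $\chi^2$ needs neither planar geometry nor averaging. Take two bodies whose convex hulls $\mathcal C_1,\mathcal C_2$ are a positive distance apart. By (4.12), $8\pi\Omega_2^{(j)}=\langle\mathbf B,K_j\mathbf B\rangle$, where $K_j$ acts in $L^2(\mathcal C_j)$ and $\|K_j\|\le\chi$.

Let $\mathcal P$ be the projector on divergence-free fields, and let $\mathcal P_{12}$ be its block between the two hulls. Gaussian integration with the functional (2.2) gives the static magnetic interaction in the usual scattering form [18]:

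$$
\mathcal F_0=\tfrac12k_BT\ln\det(1-N),\qquad N=\mathcal T_1\mathcal P_{12}\mathcal T_2\mathcal P_{21},\qquad \mathcal T_j=K_j(1+\mathcal PK_j)^{-1}.
$$

Here $\|\mathcal T_j\|\le\chi/(1-\chi)$ and $\|\mathcal P_{12}\|\le\|\mathcal P-\frac12\|=\frac12$. The kernel of $\mathcal P_{12}$ is the dipole kernel, whose squared entries sum to $3/(8\pi^2|\mathbf x-\mathbf x'|^6)$. Using $|\ln\det(1-N)|\le\|N\|_1/(1-\|N\|)$, we find for $\chi<2/3$

$$
|\mathcal F_0|\le\frac{3k_BT}{4\pi^2}\,\frac{\chi^2}{(2-\chi)(2-3\chi)}\int_{\mathcal C_1}\!\int_{\mathcal C_2}\frac{d^3x\,d^3x'}{|\mathbf x-\mathbf x'|^6}.\tag{5.6}
$$

## VI. Conclusion

The FDT admits both permittivities, but the Gibbs state of the electrons imposes the further restriction (4.12). This restriction holds for degenerate electrons, at all wavelengths, and for any shape and one-electron potential. For the parameters of Sec. V it excludes the plasma value of the zero-frequency TE term at experimental separations. It also gives an explicit error bound for the Drude value.

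The result has three limits.

i) Interactions enter only through a self-consistent potential. Some restriction of this kind is necessary, because a superconductor violates (4.12).

ii) The numbers for gold refer to conduction electrons, which are what both permittivities describe. For deep atomic potentials, or at low temperature, the theorem remains true but $\chi$ may exceed unity. Equations (5.2) and (5.3) then do not apply.

iii) The order of the bound is optimal, but we do not claim that the numerical constant is.

The theorem does not explain the measurements that favour the plasma model. It shows that, within these limits, they cannot be explained by equilibrium static TE reflection, whatever the band structure, disorder, roughness or spatial dispersion.

## Appendix A: Optimality of the order of the bound

We use the shell effect in a harmonic well, whose orbital magnetism is well known [19]. In the units of Sec. III, take $V=\omega_0^2\mathbf x^2/4$ and $\mathbf A=\frac12\mathbf B\times\mathbf x$ with $\mathbf B=B\mathbf e_3$. Then

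$$
\Omega_2^{\rm orb}=\tfrac14B^2\,{\rm Tr}\,f(H)(x_1^2+x_2^2)+\tfrac12B^2\,{\rm Tr}\,f'(H)L_3^2.
$$

Let $\Lambda$ be the ball whose radius is twice the classical radius $2\sqrt\mu/\omega_0$. We send $\mu\to\infty$ at fixed $T$ and $\omega_0$, so the wall has an exponentially small effect.

The levels are $\omega_0w$ with $w=\frac32,\frac52,\dots$, and their degeneracy is $(w^2-\frac14)/2$. In each shell the mean of $x_1^2+x_2^2$ is $4w/(3\omega_0)$, and the trace of $L_3^2$ is $(w^2-\frac14)(w^2-\frac94)/12$. With $w_F=\mu/\omega_0$ this gives

$$
\Omega_2^{\rm orb}=\frac{B^2}{24\,\omega_0}\Big\{\sum_w\frac{d}{dw}\big[w^4f(\omega_0w)\big]+O(w_F^2)\Big\}.\tag{A1}
$$

Apply Poisson summation. The zeroth harmonic vanishes because the summand is a derivative. The other harmonics follow from

$$
\int(-f')\,e^{i\tau(E-\mu)}\,dE=\frac{\pi T\tau}{\sinh\pi T\tau}.
$$

Put $b=2\pi^2T/\omega_0$, and let $\mathcal N=w_F^3/6$ be the leading-order particle number. Then

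$$
\Omega_2^{\rm orb}=-\frac{\mathcal NB^2\ell^2}{2}\left[\frac{b^2}{16\pi^2}\sum_{j\ge1}(-1)^j\cos(2\pi jw_F)\,\frac{jb}{\sinh jb}+O(w_F^{-1})\right].\tag{A2}
$$

For $b=3$ the square bracket tends to about $0.019$ when $w_F$ is a half-integer. It tends to about $-0.015$ when $w_F$ is an integer.

Moreover, $\mathcal N=(3\pi/256)\,n_0|\Lambda|$, and by (4.11) the spin part is smaller by a factor $O(t)$. Thus, as $t\to0$, the ratio $8\pi\Omega_2/\int_\Lambda\mathbf B^2$ attains a fixed fraction of $\chi_0$ with either sign. No bound of smaller order can hold for all potentials.
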